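# Undecidable reachability thresholds for probabilistic rectangular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Initialised rectangular automata are the classical family of hybrid systems with a decidable reachability problem. This paper shows that in dense time their probabilistic extension has undecidable reachability thresholds. It is enough to take a probabilistic timed automaton with three clocks and to let one clock drift by any fixed amount. The bound is tight, since two clocks admit an exponential-time algorithm. With four clocks, maximal reachability probabilities cannot even be approximated, and with six clocks the same holds for minimal ones. As a consequence, these automata have no complete system of checkable certificates, and their minimal witnessing subsystems are not computable.

## 1 Introduction

A *drifting clock* is a variable whose rate may vary freely within a given interval. Such variables model imprecise hardware and over-approximate more complicated dynamics. They are the basic ingredient of *initialised rectangular automata*, in which the rate interval of a variable can change only when the variable is reset. Henzinger, Kopke, Puri and Varaiya proved that reachability in these automata is decidable, by a translation into timed automata [12].

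Timed automata also remain decidable when their transitions are made probabilistic [14]. The combination of the two extensions has been studied since Sproston's work on probabilistic hybrid automata [18]. Algorithms are known for discrete time [19] and for subclasses with finite bisimulation quotients [18, 22]. To our knowledge, the dense-time problem for initialised probabilistic rectangular automata has remained unsettled.

The question also arises in certification. Jantsch, Funke and Baier [13] compute certificates and minimal witnessing subsystems for probabilistic timed automata (PTA). They ask whether this extends to probabilistic hybrid automata, and name the rectangular ones as the natural candidates.

We show that in dense time neither the algorithms nor the certificates extend. The translation of [12] postpones the choice of a rate until a guard is checked. A coin toss prevents this, because the value of a clock at the toss has to serve both outcomes. We use this effect to make a scheduler choose a real number and then read off its digits. Proofs that are not given in the main text are in the appendix.

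**Contributions.** We classify the threshold problem for every choice of clocks and positive rate intervals. It is decidable if no clock drifts or there are at most two clocks, and otherwise it is not even recursively enumerable (Theorem 3.1). Undecidability persists under a time bound, and it holds with two clocks if these can be reset to intervals (Theorem 3.8). Maximal probabilities with four clocks, and minimal probabilities with six, cannot be approximated within any error below $1/2$ (Theorem 4.1). For the question of [13], we obtain certificates and location-minimal witnesses with two clocks, and rule out both with three (Corollary 5.3).

**Related work.** Probabilistic rectangular automata are surveyed in [20], and upper bounds on reachability probabilities are computed by abstraction in [23]. Without probabilities, time-bounded reachability is decidable for non-negative rates [5]. Finite simulation quotients in dimension two go back to [10], and Section 5 adapts that idea. In dimension three simulation equivalence is equality [11]. This excludes one method but does not imply undecidability, as ordinary reachability shows.

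Undecidability is known for PTAs with prices [2] or clock-dependent probabilities [21], and for games with random delays [1, 3]. None of these features is present in our model, but we take from such proofs the use of side branches that test a simulation. Committing a scheduler to the input of a probabilistic automaton was used for recursive Markov decision processes in [7]. Amplifying rare events by repetition, and encoding Post's problem by a squared difference, are classical (see [6, 16]). The update performed by our basic gadget resembles the wealth update in solvency models with interest [4].

## 2 Preliminaries

**Automata with drifting clocks.** Let $\mathcal C$ be a finite set of clocks. Each $x\in\mathcal C$ has a *rate interval* $[a_x,b_x]$ with rational $0<a_x\le b_x$. The clock is *exact* if $a_x=b_x$, and otherwise it *drifts*. Guards and invariants are conjunctions of comparisons between a single clock and a non-negative rational.

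A *drifting PTA* (DPTA) $\mathcal T$ has a finite set $\mathrm{Loc}$ of locations, including an initial one and two absorbing ones, $\mathrm{goal}$ and $\mathrm{fail}$. Each location has an invariant and finitely many transitions. A transition consists of a guard and a rational distribution over $2^{\mathcal C}\times\mathrm{Loc}$. Since rate intervals never change, DPTAs are initialised probabilistic rectangular automata.

A *state* is a pair $(l,v)$ in which the valuation $v$ satisfies the invariant of $l$. Initially all clocks are $0$. A *move* from $(l,v)$ consists of a transition of $l$, a delay $t\ge0$, and a valuation $v'$ that satisfies the guard, the invariant, and
$$v'(x)-v(x)\in[a_xt,\,b_xt]\qquad\text{for all }x\in\mathcal C .$$
A pair $(C,l')$ is then drawn from the distribution, and the next state is $(l',v'[C:=0])$. As usual, we assume that every state has a move and that no move violates the invariant of its target.

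A *scheduler* maps finite histories to moves. We write $\mathbf{Pr}^{\max}_{\mathcal T}$ and $\mathbf{Pr}^{\min}_{\mathcal T}$ for the supremum and infimum, over all schedulers, of the probability of reaching goal. We call $\mathcal T$ *stopping* if every scheduler reaches $\{\mathrm{goal},\mathrm{fail}\}$ almost surely. This corresponds to the standing assumption of [13].

Our negative results do not depend on conventions about the progress of time. In all automata that we construct, almost every path is absorbed or time-divergent. If schedulers are allowed to wait forever, large upper bounds on the clocks can be added as invariants.

The *age* of a clock is the time since its last reset. We abbreviate
$$x\unrhd t\ :\Leftrightarrow\ x\ge b_xt,\qquad\qquad x\unlhd t\ :\Leftrightarrow\ x\le a_xt .$$
The first constraint implies that the age of $x$ is at least $t$, and the second that it is at most $t$.

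**Words and codes.** Let $\Sigma=\{0,\dots,m-1\}$ with $m\ge2$, and order $\Sigma^\omega$ lexicographically. Put $\bar\sigma=m-1-\sigma$, and extend this letter by letter to words. Given a rational $0<\theta<1/m$, define for finite and infinite words
$$\mathrm{code}(w)=\sum_{k\geq 1}\theta^{k-1}c_{w_k},\qquad\text{where } c_\sigma=\frac{(1-\theta)\sigma}{m-1}.$$
On $\Sigma^\omega$ this map is continuous, takes values in $[0,1]$, and satisfies $\mathrm{code}(\bar w)=1-\mathrm{code}(w)$. It is strictly increasing because $\theta<(1-\theta)/(m-1)$.

**Two undecidable problems.** An instance of the *infinite Post correspondence problem* ($\omega$-PCP) consists of non-erasing morphisms $\varphi,\psi\colon\Sigma^*\to\{0,1\}^*$. A solution is a word $w\in\Sigma^\omega$ with $\varphi(w)=\psi(w)$. Solvability is undecidable [17]. By König's lemma, an instance is unsolvable exactly if there is a $k$ such that, for all $u\in\Sigma^k$, neither of $\varphi(u),\psi(u)$ is a prefix of the other. Hence the solvable instances are not recursively enumerable (r.e.).

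A *probabilistic finite automaton* (PFA) $\mathcal A$ has rational stochastic matrices $A_\sigma$, an initial state and a set of accepting states. Let $\mathcal A_q(u)$ be the probability of accepting $u$ from state $q$. We omit $q$ if it is initial, and put $\mathrm{val}(\mathcal A)=\sup_u\mathcal A(u)$. For each $0<\varepsilon<1/2$, no algorithm distinguishes $\mathrm{val}(\mathcal A)\le\varepsilon$ from $\mathrm{val}(\mathcal A)>1-\varepsilon$ [6, 15, 16]. Since the property $\mathrm{val}(\mathcal A)>1/2$ is r.e., its complement is not. It is also undecidable whether $\mathrm{val}(\mathcal A)=1$ [9].

## 3 Reachability thresholds for drifting clocks

**Theorem 3.1 (Classification).** *Fix a set of clocks together with their rate intervals.*

1. *If there are at least three clocks and one of them drifts, then neither $\{(\mathcal T,\lambda)\mid\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda\}$ nor $\{(\mathcal T,\lambda)\mid\mathbf{Pr}^{\min}_{\mathcal T}\ge\lambda\}$ is r.e., where $\lambda$ ranges over the rationals. This holds already for stopping automata with non-strict guards.*
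2. *In all other cases, both probabilities are computable in exponential time.*

This section proves (1), and Section 5 proves (2).

### 3.1 Gadgets and checks

In our constructions all invariants are true. Every non-absorbing location has a transition to fail with guard true. Taking it is called *giving up*.

A *check* is a small acyclic automaton with an exit called $\mathrm{pass}$. It is *passable* at a valuation if a scheduler can reach pass from there with probability $1$. We only use checks in which this probability is otherwise at most $1/2$. The simplest check, written $\langle g\rangle$, is a single location with a transition to pass guarded by $g$.

Fix a probability $\eta$. A *step* $(g\mid X\mid C)$ is a location with a transition guarded by $g$. With probability $1-\eta$, the transition enters the check $X$. With probability $\eta$, it resets the clocks in $C$ and proceeds. A step $(g\mid-\mid C)$ has no check and always proceeds.

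A *gadget* is a finite sequence of steps. A path through all its steps is a *traversal*. The traversal is *faithful* if each check is passable at the valuation at which its step is taken.

**Lemma 3.2.** *Let $0<P\le1$, $\eta\le P/3$ and $W\ge0$. Consider a gadget with $n$ checks in which pass pays $P$ and fail pays $0$. Suppose that leaving the last step pays at most $1$, and at most $W$ after a faithful traversal. Then the expected payoff of every scheduler is at most*
$$(1-\eta^n)P+\eta^nW .$$

Conversely, a scheduler that follows a faithful traversal can reach pass with probability $1-\eta^n$, and it completes the traversal with probability $\eta^n$.

### 3.2 Readers

**Definition 3.3 (Reader).** A *reader* for $\Sigma$ consists of a *start* and of gadgets $R_\sigma$, for $\sigma\in\Sigma$, that all have the same number of checks. The start is a transition that tosses a fair coin, with each outcome followed by a gadget without checks. To *read* a word means to traverse the gadgets of its letters faithfully, one after another. For some $\theta<1/m$ we require:

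- **(R1)** The delay $t$ before the toss is at most $1$. Every finite word that can be read after heads has code at most $t$. Every finite word that can be read after tails has code at most $1-t$.
- **(R2)** For every $w\in\Sigma^\omega$, the start can be played so that $w$ can be read after heads and $\bar w$ after tails.

Let $x,y,z$ be clocks such that $y$ drifts. After rescaling $y$ and the constants it is compared with, its rate interval is $[\kappa,1]$ for some $\kappa<1$. Choose $K$ with $\theta:=\kappa^K<1/m$, and put
$$S(c)=\big(z\unrhd1\ \big|\ \langle x\unlhd1\wedge y\ge1\rangle\ \big|\ z\big)\ \big(y\le1-c\ \big|\ -\ \big|\ x,y\big),$$
$$R_\sigma=S(c_\sigma)\,S(0)^{K-1}.$$
The toss of the start has guard $x\unlhd1$. Heads resets $x$ and $y$. Tails resets $z$ and is followed by the step $(x\unlhd1\mid-\mid x,y)$.

The check in $S(c)$ forces $y$ to run fast during the first delay, while the second guard rewards running slowly afterwards. The effect is to replace the age $r$ of $z$ by at most $(r-c)/\kappa$.

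*Example 3.4.* Let $x$ and $z$ have rate $1$, let $\kappa=0.9$, and enter $S(0)$ with $(x,y,z)=(0,0,0.45)$. After a delay of $0.55$, the check is passable only if $y=0.55$. The second delay can then be as long as $0.45/0.9=0.5$, and this becomes the new value of $z$. Running $y$ slowly from the beginning would allow a longer second delay. But then $y$ could only reach $0.945$ by the time $x=1$, and the check would be lost.

**Lemma 3.5.** *The construction above is a reader.*

### 3.3 From readers to undecidability

A reader only bounds the word from above. The scheduler may switch to a smaller word at any time, possibly after seeing random outcomes. We remove the incentive to do so by adding a large reward that increases with the word. The tails branch then cancels this reward, because it reads the complemented word.

What remains is a function of the following kind. A *linear recursion of norm at most $\beta<1$* consists of rational vectors $e_\sigma$ and square matrices $M_\sigma$ with $\|e_\sigma\|_\infty\le\beta$ and $\|M_\sigma\|_\infty\le\beta$. Here the matrix norm is the maximal absolute row sum. There is a unique bounded vector-valued function $G$ on $\Sigma^\omega$ with
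$$G(\sigma w)=e_\sigma+M_\sigma G(w),$$
and it is continuous. We write $G_i$ for its $i$-th coordinate.

**Lemma 3.6.** *Given a rational $0<\beta<1$, one can compute a linear recursion over $\Sigma$ of norm at most $\beta$*

1. *from an $\omega$-PCP instance over $\Sigma$, such that $\max G_1\ge0$ if and only if the instance is solvable;*
2. *from a PFA $\mathcal A$ over $\Sigma\setminus\{\#\}$, where $\#=m-1$, such that $\max G_1\le0$ if and only if $\mathrm{val}(\mathcal A)\le1/2$.*

**Proposition 3.7.** *Take a reader with $n$ checks per letter and a linear recursion of norm at most $\beta=3^{-n}/(8m)$. One can compute a stopping automaton $\mathcal T$ over the clocks of the reader and a rational $\lambda\in(0,1)$ such that*
$$\mathbf{Pr}^{\max}_{\mathcal T}=\lambda+\tfrac12\max G_1 .$$

*Proof of Theorem 3.1(1).* Apply Proposition 3.7 to the reader of Lemma 3.5. Lemma 3.6(1) gives the claim for $\mathbf{Pr}^{\max}$. For $\mathbf{Pr}^{\min}$, use Lemma 3.6(2), and let $\mathcal T'$ be $\mathcal T$ with goal and fail exchanged. As $\mathcal T$ is stopping, $\mathbf{Pr}^{\min}_{\mathcal T'}=1-\mathbf{Pr}^{\max}_{\mathcal T}$. This is at least $1-\lambda$ exactly if $\mathrm{val}(\mathcal A)\le1/2$. ∎

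### 3.4 Interval resets and time bounds

General rectangular automata may reset a variable to any value of an interval, chosen by the scheduler. Proposition 3.7 applies unchanged to readers that use such resets. Two further readers give the following.

**Theorem 3.8.** *The property $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$ is not r.e. for either of the following classes of stopping automata:*

1. *automata with interval resets over two clocks, for any fixed rate intervals such that one of the clocks drifts;*
2. *DPTAs, with rate intervals given in the input, in which goal can only be entered during the first $13$ time units.*

Without probabilities, the automata in (2) belong to both decidable classes of [12] and [5].

## 4 Approximating reachability probabilities

The automata of Section 3 stop with a fixed positive probability at every letter, so their values can be approximated. With a few more clocks this is no longer possible.

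**Theorem 4.1 (Inapproximability).** *Fix a set of clocks with their rate intervals, such that some clock drifts.*

1. *Suppose there are at least four clocks. From a PFA $\mathcal A$ and a rational $0<\varepsilon<1$, one can compute a DPTA $\mathcal T$ with*
$$\mathrm{val}(\mathcal A)\le\mathbf{Pr}^{\max}_{\mathcal T}\le\max\{\mathrm{val}(\mathcal A),\varepsilon\}.$$
2. *Suppose there are at least six clocks. From an $\omega$-PCP instance, one can compute a DPTA $\mathcal T$ with $\mathbf{Pr}^{\min}_{\mathcal T}=0$ if the instance is solvable, and $\mathbf{Pr}^{\min}_{\mathcal T}=1$ otherwise.*

*In particular, neither probability can be computed up to any fixed additive error below $1/2$, and it is undecidable whether it equals $1$.*

Part (1) also limits abstraction refinement. No algorithm can produce upper bounds that always converge to $\mathbf{Pr}^{\max}_{\mathcal T}$. Running it alongside a search for a word $u$ with $\mathcal A(u)>1/2$ would distinguish PFAs of small and large value.

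The idea of the proof is to carry the upper and the lower bound on the word along the same path, which leaves the scheduler no choice of letters. We use a clock $y$ with rate interval $[\kappa,1]$, a clock $z$, and $h$ pairs $(x_k,x_k')$ of clocks, called *heads*. Let $K$ and $\theta$ be as in Section 3.2, and put
$$N=\frac1{1-\kappa},\qquad L=N+1,\qquad t_0=N+\kappa .$$
The *commitment* is the following gadget, entered with all clocks equal to $0$:
$$\big(z\unrhd t_0\ \big|\ \langle z\unrhd t_0+1\wedge y\unlhd t_0+1\rangle\ \big|\ x_1,\dots,x_h\big)\ \big(y\ge\kappa t_0+1\ \big|\ -\ \big|\ y,z\big).$$

It is followed by gadgets $H(x,c)$, each of which acts on one clock $x$ of a head. Number them $1,2,\dots$ along a path. Suppose the current gadget has number $j$, and the previous gadget acting on $x$ has number $i$. If there is no such gadget, put $i=0$ for $x=x_k$ and $i=-1$ for $x=x'_k$. Then
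$$H(x,c)=\big(z\unrhd N\ \big|\ \langle x\unlhd(j-i)L\wedge y\ge N\rangle\ \big|\ z\big)\ \big(y\le N-c\ \big|\ -\ \big|\ x\big)\ \big(z\unrhd1\ \big|\ -\ \big|\ y,z\big).$$
In our applications $j-i$ is bounded, so it can be stored in the location. Head $k$ *reads* $\sigma$ by a faithful traversal of
$$H(x_k,\kappa c_\sigma)\ H(x_k,0)^{K-1}\ H(x'_k,(1-\kappa)c_{\bar\sigma})\ H(x'_k,0)^{K-1}.$$

**Lemma 4.2 (Commitment).**

1. *For every faithful traversal of the commitment there is a word $w\in\Sigma^\omega$ such that, in every faithful continuation, each head reads a prefix of $w$.*
2. *For every $w\in\Sigma^\omega$ there is a faithful traversal of the commitment after which all heads can read $w$, in any interleaving.*

One head can therefore feed a PFA with a word that does not depend on its random choices. Two heads can compare $\varphi(w)$ with $\psi(w)$. Passing a check will restart the whole automaton, so that the checks do not dilute the result.

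## 5 Certificates and witnesses

We first complete the classification. If all clocks are exact, rescaling them gives an ordinary PTA, and the region graph yields Theorem 3.1(2) [14]. An unused clock can always be added. It therefore remains to treat two clocks $x,y$, at least one of which drifts.

Multiply all constants by a common positive integer, which only changes the unit of time. We may then assume that $c/a_x$ and $c/b_x$ are integers for each constant $c$ compared with $x$, and likewise for $y$. Let $B\ge1$ bound these integers. It is at most exponential in the size of $\mathcal T$. Put
$$D_x=x/a_x-y/b_y,\qquad D_y=y/a_y-x/b_x .$$
An *atom* is one of the following constraints, or its counterpart with $x$ and $y$ exchanged. Here $\prec\ \in\{<,\le\}$ and $k$ is an integer.

- An *upper* atom is $x/a_x\prec k$, with $0\le k\le B$.
- A *lower* atom is $k\prec x/b_x$, with $0\le k\le B$.
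- A *diagonal* atom is $D_x\prec k$, with $|k|\le B$.

A *zone* is a set of valuations defined by a conjunction of atoms.

**Lemma 5.1.** *The preimage of a zone under a reset is a zone. So is the set of valuations from which a given zone can be reached by a delay.*

Call two valuations equivalent if they satisfy the same atoms. Let $\mathcal M$ be the finite Markov decision process whose states are pairs of a location and an equivalence class. At such a pair it offers the projections of all moves of all members of the class.

**Proposition 5.2.** *The process $\mathcal M$ is computable in exponential time. It has the same maximal and minimal probabilities of reaching goal as $\mathcal T$.*

This proves Theorem 3.1(2). By Theorem 3.8(1), the proposition fails once interval resets are allowed.

We now return to the question of [13]. A *subsystem* arises by deleting locations and transitions, strengthening guards and invariants, and redirecting outcomes to fail. Paths that become blocked count as failing. A subsystem is a *witness* for $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$ if it satisfies this bound itself. It is *loc-minimal* if no witness has fewer locations. A *certificate system* for a property is a decidable relation between instances and finite strings, such that exactly the instances with the property are related to some string.

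**Corollary 5.3.**

1. *With two clocks, thresholds of stopping DPTAs are certified by the Farkas certificates [8] of $\mathcal M$. A loc-minimal witness for $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$ can be computed in exponential time whenever the bound holds.*
2. *With three clocks of which one drifts, there is no certificate system for $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$ or for $\mathbf{Pr}^{\min}_{\mathcal T}\ge\lambda$. No algorithm computes a loc-minimal witness for $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$, even if $\mathcal T$ is promised to be stopping and to satisfy the bound.*

## 6 Conclusion

Clock drift and probabilistic branching are each decidable extensions of timed automata. This paper shows that their combination is undecidable from three clocks on, however small the drift, and inapproximable with a few more clocks. Complete methods for dense-time probabilistic rectangular automata therefore need further restrictions. The discrete-time results of [19] are not affected.

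We leave open whether maximal probabilities can be approximated with exactly three clocks, and minimal probabilities with three to five. Another question is whether the limit of these probabilities is computable as the drift tends to zero.

## A Supplementary material for Section 3

### A.1 Checks and the three-clock reader

*Proof of Lemma 3.2.* A scheduler determines a single path along the steps of the gadget. Suppose this path meets a check that is not passable, and that the first such check is the $j$-th one. Since $\eta\le P/3\le(1-\eta)P/2$, the expected payoff is at most
$$(1-\eta^{j-1})P+\eta^{j-1}\big((1-\eta)P/2+\eta\big)\le(1-\eta^j)P\le(1-\eta^n)P .$$
If the scheduler gives up on this path before meeting such a check, the payoff is again at most $(1-\eta^n)P$. In the remaining case the path is a faithful traversal, and the bound is immediate. ∎

*Proof of Lemma 3.5.* (R1) The guard of the toss gives $t\le1$. At the end of the start we have $x=y=0$. The age of $z$ is then $t$ after heads, and at most $1-t$ after tails.

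Consider a faithful traversal of $S(c)$, entered with $x=y=0$ and with $z$ of age $r$. Let $t_1$ and $s$ be its two delays. The first guard gives $t_1\ge1-r$. Passing the check requires $y\ge1$ at an age of at most $1$. Hence $y$ has run at rate $1$ since its reset, and $y=t_1$ at the first step. The second guard gives $t_1+\kappa s\le1-c$, and so
$$c+\kappa s\le r. \tag{A.1}$$
On exit, $x=y=0$ and $z$ has age $s\ge0$.

Now let a word $u$ be read. Since $\theta=\kappa^K$, chaining (A.1) through its $K|u|$ gadgets shows that $\mathrm{code}(u)$ is at most the age of $z$ at the end of the start.

(R2) Choose $t=\mathrm{code}(w)$, and wait $1-t$ after tails. Always run $x$ at its least rate and $z$ at its greatest rate. When $S(c)$ is entered with $z$ of age $r\in[c,1]$, wait $1-r$ with $y$ at rate $1$. The check can be passed by continuing in this way for time $r$. In the second step, wait $(r-c)/\kappa$ with $y$ at rate $\kappa$.

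If $R_\sigma$ is entered with age $\mathrm{code}(\sigma w')$, the age after $j$ of its $K$ parts is $\kappa^{K-j}\mathrm{code}(w')\in[0,1]$. So this behaviour reads the whole word. ∎

### A.2 The reduction

*Proof of Lemma 3.6.* It suffices to bound the matrices, because multiplying all $e_\sigma$ by a positive constant multiplies $G$ by that constant.

(1) Fix an integer $b\ge12/\beta$. Let $U(w)$ and $V(w)$ be the numbers with base-$b$ expansions $0.\varphi(w)$ and $0.\psi(w)$. Only the digits $0$ and $1$ occur, so $U(w)=V(w)$ if and only if $\varphi(w)=\psi(w)$. We have
$$U(\sigma w)=p+sU(w),\qquad V(\sigma w)=p'+s'V(w),$$
with rationals $p,p'\in[0,1]$ and $s,s'\in(0,1/b]$ that depend only on $\sigma$.

Consequently each of $U,V,U^2,UV,V^2$ at $\sigma w$ is an affine function of these five quantities at $w$. Its linear coefficients have absolute sum at most $3/b$. Thus
$$G=\big(-(U-V)^2,\ U,\ V,\ U^2,\ UV,\ V^2\big)$$
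satisfies a linear recursion with $\|M_\sigma\|_\infty\le12/b$. By compactness $\max G_1$ is attained, and it is non-negative exactly if there is a solution.

(2) Index the coordinates by the states of $\mathcal A$, with the initial state first. For $\sigma\ne\#$, put $M_\sigma=\beta A_\sigma$ and $e_\sigma=0$. Put $M_\#=0$, and let $e_\#$ be $\beta/2$ on accepting states and $-\beta/2$ elsewhere. Then $G_1(u\#w)=\beta^{|u|+1}(\mathcal A(u)-1/2)$ if $u$ contains no $\#$, and $G_1$ vanishes on words without $\#$. ∎

*Proof of Proposition 3.7.* Put $\eta=1/3$, $\xi=3^{-n}$ and $\gamma=1/(8m)$, so that $\beta=\xi\gamma$. Identify pass with goal.

*Step 1: the automaton.* There are *control locations* $q_0$ and $(s,i)$, where $s=\pm1$ and $i$ is a coordinate of $G$. The start leads to $(+1,1)$ after heads and to $q_0$ after tails.

Each control location $q$ is the common first location of one copy of every $R_\sigma$. On leaving this copy, the automaton moves at once to goal with probability $p(q,\sigma)$, to a control location with total probability $\gamma$, and otherwise to fail. Here
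$$p(q_0,\sigma)=\frac{\sigma+1}{2m},\qquad p((s,i),\sigma)=\frac{\sigma+1}{2m}+\frac{s\,e_\sigma(i)}{\xi}.$$
From $q_0$, the whole mass $\gamma$ returns to $q_0$. From $(s,i)$, mass $|M_\sigma(i,j)|/\xi$ goes to $(s\cdot\operatorname{sgn}M_\sigma(i,j),\,j)$ for each non-zero entry, and the rest of $\gamma$ goes to $q_0$. Write $p(q,\sigma,q')$ for these masses.

By the norm bound, all these numbers form probability distributions. The automaton is stopping, because gadgets and checks are acyclic and $\gamma<1$.

*Step 2: the value of a word.* Let $f_q\colon\Sigma^\omega\to[0,1]$ be the unique bounded solution of the contracting system
$$f_q(\sigma w)=1-\xi+\xi\Big(p(q,\sigma)+\sum_{q'}p(q,\sigma,q')f_{q'}(w)\Big). \tag{A.2}$$
A scheduler that reads $w$ from $q$ and passes all checks reaches goal with probability $f_q(w)$.

Write $F=f_{q_0}$. Substitution into (A.2) shows that
$$f_{(s,i)}=F+s\,G_i,\qquad F(w)=\sum_{k\ge1}\beta^{k-1}\Big(1-\xi+\xi\,\frac{w_k+1}{2m}\Big).$$
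As $w_k+\bar w_k=m-1$, the number $\lambda=\frac12(F(w)+F(\bar w))$ does not depend on $w$. It is a computable rational in $(0,1)$. By (R2), for every $w$ some scheduler achieves
$$\tfrac12\big(f_{(+1,1)}(w)+F(\bar w)\big)=\lambda+\tfrac12G_1(w). \tag{A.3}$$

*Step 3: every $f_q$ is non-decreasing.* If $\sigma<\sigma'$, then (A.2) gives, for all $w$ and $w'$,
$$f_q(\sigma'w')-f_q(\sigma w)\ge\xi\Big(\frac1{2m}-2\gamma-\gamma\Big)>0 .$$
The general case follows from (A.2) by induction on the length of the common prefix.

*Step 4: adapting the word does not help.* Call a valuation *$w$-bounded* if every finite word $u$ that can be read from it satisfies $u0^\omega\le w$. We claim that from $q$ and a $w$-bounded valuation, goal is reached with probability at most $f_q(w)+\beta^k$, for every $k\ge0$. This is trivial for $k=0$.

Assume the claim for $k$, and let the scheduler enter $R_\sigma$. If $\sigma$ cannot be read, Lemma 3.2 with $P=1$ and $W=0$ gives the bound $1-\xi\le f_q(w)$.

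Otherwise $\sigma\le w_1$. If $\sigma=w_1$, define $w'$ by $w=\sigma w'$. If $\sigma<w_1$, put $w'=(m-1)^\omega$. In both cases $\sigma w'\le w$, and every faithful traversal ends in a $w'$-bounded valuation. Lemma 3.2, the induction hypothesis and (A.2) give the bound $f_q(\sigma w')+\beta^{k+1}$. By Step 3 this is at most $f_q(w)+\beta^{k+1}$, which proves the claim.

*Step 5: the upper bound.* Consider a scheduler that waits $t$ before the toss. Let $w$ and $w'$ be the greatest infinite words with code at most $t$ and $1-t$, respectively. They exist by compactness. By (R1), the start ends in a $w$-bounded valuation after heads and in a $w'$-bounded one after tails.

We have $\mathrm{code}(w')\le1-t\le\mathrm{code}(\bar w)$, so $w'\le\bar w$. By Steps 3 and 4, the scheduler achieves at most the value (A.3). ∎

### A.3 Two further readers

*Proof of Theorem 3.8.* By Lemma 3.6(1) and Proposition 3.7, it suffices to construct suitable readers.

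**(1)** Rescale the clocks so that $x$ has rate interval $[1,b]$ and $y$ has $[a,1]$. Then $\kappa:=a/b<1$. Define $K$, $\theta$ and $R_\sigma$ as in Section 3.2, with $S(c)$ replaced by the three steps
$$\big(\mathrm{true}\ \big|\ -\ \big|\ y:\in[0,1]\big),$$
$$\big(\mathrm{true}\ \big|\ \langle x\le1\wedge y\ge1\rangle\ \big|\ x:\in[0,1]\big),$$
$$\big(\mathrm{true}\ \big|\ \langle x\ge1\wedge y\le1-c\rangle\ \big|\ \emptyset\big).$$
The toss has guard $x\le1$. Heads resets $x$ and is followed by $(y\ge1\mid-\mid\emptyset)$. Tails does nothing.

Call $\max\{0,1-x\}$ the *credit*. At the end of the start it is at most $t$ after heads and at most $1-t$ after tails. Consider a faithful traversal of the three steps, with credit $r$ on entry and $s$ on exit. At the first check we have $y\ge x\ge1-r$. Passing the second check takes time at least $s/b$, during which $y$ grows by at least $\kappa s$. Hence $1-r+\kappa s\le1-c$. This is (A.1), and (R1) follows as before.

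For (R2), take $t=\mathrm{code}(w)$, run both clocks at rate $1$ in the start, and wait $1-t$ after heads. In the three steps use no delays, and set $y:=1-r$ and then $x:=1-(r-c)/\kappa$. Both checks are passable, and (A.1) holds with equality.

**(2)** *A check for averages.* Let $x_1,x_2,x_3$ be clocks of rate $1$ with values $v_1,v_2,v_3\in[0,3]$. Let $\kappa\in(0,1)$ be rational and $c\in\{0,1\}$. We construct a check for
$$v_1+c\le\kappa v_2+(1-\kappa)v_3, \tag{A.4}$$
using a clock $y$ with rate interval $[\kappa,1]$.

The check waits for $x_1=3$ and resets $y$. It then waits for $x_3=6$ and tosses a fair coin. One outcome leads to $\langle x_1=9\wedge y\ge6\rangle$, and the other to $\langle x_2=9\wedge y\le3+3\kappa-c\rangle$.

The first branch can be passed exactly if $y$ has run at rate $1$, that is, if $y=3+v_1-v_3$ at the toss. The second branch takes time $3+v_3-v_2$. So both can be passed if and only if
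$$3+v_1-v_3+\kappa(3+v_3-v_2)\le3+3\kappa-c,$$
which is (A.4). Otherwise pass is reached with probability at most $1/2$. In either case it is reached within $9$ time units or not at all.

*The reader.* Use clocks $x,z,d$ of rate $1$. Put $\theta=1/(2m)$ and $k_\sigma=2-3\theta-c_\sigma>0$. The gadget $R_\sigma$ consists of the steps
$$\big(d\le3\ \big|\ x\le k_\sigma(z-x)\ \big|\ z\big)\ \ \big(d\le3\ \big|\ d+2z\ge3\ \big|\ \emptyset\big)\ \ \big(d\le3\ \big|\ k_\sigma z\le\theta(x-z)\ \big|\ x\big).$$
The three inequalities can be written as
$$x\le\tfrac{k_\sigma}{1+k_\sigma}\,z,\qquad 1\le\tfrac13d+\tfrac23z,\qquad z\le\tfrac{\theta}{k_\sigma+\theta}\,x .$$
Each has the form (A.4) if the clock that does not occur in it is reset on entering the check. We use one drifting clock for each required value of $\kappa$.

The toss has guard $d\le1$. Heads resets $z$ and is followed by $(z=1\mid-\mid x)$. Tails resets $d$ and is followed by $(z=1\mid-\mid z)(z=1\mid-\mid x)$. The start thus ends with $(x,z,d)=(0,1,1+r)$, where $r=t$ after heads and $r=1-t$ after tails. From then on $x,z\le d$, so all checks are entered with values in $[0,3]$. Every step is taken by time $4$, and so goal can only be entered by time $13$.

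Suppose $R_\sigma$ is entered with $x=0$ and $z=\Delta$, and is traversed faithfully. Its first delay is at most $k_\sigma\Delta$. Its other two delays sum to at most $\theta\Delta$, and this sum is the value of $z$ on exit. The traversal therefore lasts at most $(2(1-\theta)-c_\sigma)\Delta$.

After a word $u$ of length $j\ge1$ has been read, it follows that
$$z\le\theta^j,\qquad d\le3+r-2\theta^j-\mathrm{code}(u). \tag{A.5}$$
The middle check gives $d+2z\ge3$, and this remains true on exit. Hence $\mathrm{code}(u)\le r$, which is (R1).

For (R2), choose $t=\mathrm{code}(w)$, so that in both branches $r$ is the code of the word to be read. Use the delays $k_\sigma\Delta$, $\theta\Delta$ and $0$. Then (A.5) holds with equality for every prefix $u$ of that word. Since $0\le r-\mathrm{code}(u)\le\theta^j$, we get $d\le3\le d+2z$. So all guards hold and all checks are passable. ∎

## B Supplementary material for Section 4

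*Proof of Lemma 4.2.* (1) Let the first delay of the commitment be $t_0+\rho$. The first guard gives $\rho\ge0$. The clocks $y$ and $z$ have the same age, so the check can be passed only at age $t_0+1$, and only if $y$ has always run at rate $\kappa$. Thus $\rho\le1$, and $y=\kappa(t_0+\rho)$ at the first step.

The second delay is therefore at least $1-\kappa\rho$. At the end of the commitment,
$$\mathrm{age}(x_k)\ge1-\kappa\rho,\qquad \mathrm{age}(x'_k)\ge t_0+\rho+1-\kappa\rho=L+1-(1-\kappa)(1-\rho).$$

Give $x_k$ the *credit* $\kappa\rho$ and $x_k'$ the credit $(1-\kappa)(1-\rho)$. After a gadget acts on a clock, let the new credit of that clock be the second delay of the gadget. Count the commitment as gadget $0$.

We maintain the following invariant. At the end of gadget $j$, a clock $x$ with credit $r$ whose latest gadget has number $i$ satisfies
$$\mathrm{age}(x)\ge(j-i)L+1-r. \tag{B.1}$$
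This holds for $j=0$. Every gadget $H$ lasts at least $N+1=L$, so it preserves (B.1) for the clocks it does not act on.

Let gadget $j$ be $H(x,c)$, traversed faithfully, where $x$ has credit $r$. Let $s$ be its second delay. By (B.1), the age of $x$ at the first step is at least
$$(j-1-i)L+1-r+N=(j-i)L-r .$$
So at most $r$ time units are available for passing the check, which forces $y\ge N-r$. The second guard gives $N-r+\kappa s\le N-c$, which is (A.1). At least one time unit passes between the first and the third step. Hence $x$ has age at least $1-s$ on exit, and (B.1) holds again.

Suppose a head has read $u$. Chaining (A.1) for each of its two clocks yields
$$\kappa\,\mathrm{code}(u)\le\kappa\rho,\qquad(1-\kappa)\,\mathrm{code}(\bar u)\le(1-\kappa)(1-\rho).$$
Equivalently,
$$\mathrm{code}(u0^\omega)\le\rho\le\mathrm{code}(u(m-1)^\omega).$$
As the code is strictly increasing, these intervals are disjoint for distinct words of equal length. They also shrink when $u$ is extended. So the words whose intervals contain $\rho$ are all prefixes of one infinite word.

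(2) Take $\rho=\mathrm{code}(w)$. Run $z$ at its greatest rate and all clocks of the heads at their least rates. In the commitment, wait $t_0+\rho$ with $y$ at rate $\kappa$, and then $1-\kappa\rho$ with $y$ at rate $1$.

In $H(x,c)$ with credit $r\in[0,1]$, wait $N$ and arrive at $y=N-r$. This is possible because $[\kappa N,N]=[N-1,N]$. The check can be passed by running $y$ at rate $1$ for time $r$. In the second step, wait $s=(r-c)/\kappa$ with $y$ at rate $\kappa$. In the third step, wait $1-s$.

With these choices, (A.1) and (B.1) hold with equality. As in the proof of Lemma 3.5, all credits stay in $[0,1]$. Hence all delays are non-negative and the traversals are faithful. ∎

*Proof of Theorem 4.1.* In both parts the automaton begins with the commitment, and pass resets all clocks and returns to the initial location. An *attempt* is a part of a path that begins at the initial location and lasts until pass, goal or fail is reached. Every attempt ends almost surely.

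**(1)** Let $\mathcal A$ have the alphabet $\Sigma\setminus\{\#\}$. Use one head, and put $\eta=\varepsilon/3$ and $\xi=\eta^{2K}$. After the commitment, the automaton stores a state of $\mathcal A$, beginning with the initial one. The scheduler repeatedly chooses a letter $\sigma$ and enters the gadget for reading it. If $\sigma\ne\#$, the stored state is updated on exit according to $A_\sigma$. If $\sigma=\#$, the exit leads to goal from an accepting state and to fail otherwise.

For the lower bound, fix an input word $u$ of $\mathcal A$. By Lemma 4.2(2), a scheduler can read $u\#$ in every attempt and pass every check. Then there is a $\delta>0$ such that each attempt ends in goal with probability $\delta\mathcal A(u)$, in fail with probability $\delta(1-\mathcal A(u))$, and otherwise in pass. So goal is reached with probability $\mathcal A(u)$.

For the upper bound, put $P=\max\{\mathrm{val}(\mathcal A),\varepsilon\}$. Consider a single attempt in which goal pays $1$, pass pays $P$ and fail pays $0$. As $\eta\le P/3$, Lemma 3.2 applies. We first show that the expected payoff after a faithful commitment is at most $P$. Let $w$ be the word given by Lemma 4.2(1).

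Suppose that $w$ contains no $\#$. Then no faithful path enters goal. Applying Lemma 3.2 to the first $k$ letters bounds the payoff by $P+\xi^k$, for every $k$.

Suppose instead that $w$ begins with $u\#$, where $u$ contains no $\#$. Assume that a prefix of $u$ has been read, that $u'$ is the rest of $u$, and that the stored state is $q$. We claim that the expected payoff is at most
$$(1-\xi^{k})P+\xi^{k}\mathcal A_q(u'),\qquad\text{where }k=|u'|+1 .$$
If the scheduler chooses the next letter of $u'\#$, this follows from Lemma 3.2 by induction on $k$. Any other letter cannot be read, and Lemma 3.2 with $W=0$ bounds the payoff by $(1-\xi)P\le(1-\xi^k)P$. For $u'=u$ the claimed bound is at most $P$, because $\mathcal A(u)\le P$.

Now apply Lemma 3.2 with $W=P$ to the commitment. It shows that a whole attempt has expected payoff at most $P$. By induction on $k$, every scheduler reaches goal within $k$ attempts with probability at most $P$. Hence $\mathbf{Pr}^{\max}_{\mathcal T}\le P$.

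**(2)** Use two heads over the alphabet $\{0,1\}$, and put $\eta=1/2$. After the commitment, the scheduler repeatedly chooses a letter $\sigma$ of the $\omega$-PCP instance. It then enters the gadgets in which the first head reads $\varphi(\sigma)$ and the second head reads $\psi(\sigma)$.

If $w$ is a solution, the scheduler commits to $\varphi(w)=\psi(w)$ in every attempt and chooses the letters of $w$. By Lemma 4.2(2), it never has to enter fail.

If there is no solution, take $k$ such that $\varphi(u)$ and $\psi(u)$ are not prefixes of a common word for any $u$ of length $k$. By Lemma 4.2(1), no attempt is faithful through $k$ choices of a letter. So there is a constant $n$ such that, in every attempt, the path along the steps gives up or meets an impassable check within its first $n$ checks. An impassable check of the form $\langle g\rangle$ can only lead to fail. Each attempt therefore ends in fail with probability at least $2^{-n}$, whatever happened before, and fail is reached almost surely.

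Exchanging the names goal and fail proves (2). The final assertion of the theorem follows from the results recalled in Section 2. ∎

## C Supplementary material for Section 5

*Proof of Lemma 5.1.* Substituting $0$ for a clock turns an atom into an atom or into a constraint that is constant on all valuations. The empty set is a zone, so the first claim follows.

Since $a_xa_y<b_xb_y$, the displacements that a delay can produce form the cone
$$\Gamma=\{\delta\in\mathbb R^2\mid D_x(\delta)\ge0,\ D_y(\delta)\ge0\}.$$
Indeed, these inequalities imply $\delta\ge0$. They then say that the intervals $[\delta_x/b_x,\delta_x/a_x]$ and $[\delta_y/b_y,\delta_y/a_y]$ contain a common duration.

Let $Z$ be a non-empty zone. View its atoms, including $x\ge0$ and $y\ge0$, as half-planes. A valuation $v$ can reach $Z$ if and only if these half-planes have a common point with
$$E_x=\{D_x\ge D_x(v)\}\qquad\text{and}\qquad E_y=\{D_y\ge D_y(v)\}.$$
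By Helly's theorem, this holds if and only if every subfamily of at most three half-planes has a common point. We show that each subfamily imposes a conjunction of atoms on $v$. Subfamilies consisting only of atoms of $Z$, or containing no atom, impose nothing.

Consider $E_x$, $E_y$ and one atom $A$. If $A$ is a lower atom, it always meets $v+\Gamma$. Otherwise it meets $v+\Gamma$ exactly if $v$ satisfies $A$, because the left-hand side of $A$ does not decrease along $\Gamma$.

By symmetry, it remains to consider $E_x$ and two atoms $A,A'$, which may be equal. Suppose first that they are $x/a_x\prec k$ and $k'\prec' y/b_y$. The condition is then $D_x(v)\le k-k'$, with a strict inequality if one of the two atoms is strict. This is an atom, since $|k-k'|\le B$.

In all other cases, the pair contains no upper atom for $x$, or it contains no lower atom for $y$. Accordingly, start at a point of $A\cap A'$ and increase $x$, or decrease $y$. This raises $D_x$ without bound and preserves each of $A,A'$ that is not of the form $D_x\prec k$. So the condition is that $v$ satisfies those of $A,A'$ that are of this form. ∎

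*Proof of Proposition 5.2.* The equivalence classes are cells of an arrangement of $O(B)$ lines, so there are $O(B^2)$ of them. Guards, invariants and resets respect the classes. Whether some member of one class can reach another class by a delay is a linear feasibility problem. This gives the time bound.

Write $v\preceq v'$ if every atom satisfied by $v$ is satisfied by $v'$. Suppose that $v\preceq v'$ and that a delay leads from $v$ to $e$. Let $Z$ be the zone defined by all atoms that $e$ satisfies. By Lemma 5.1, the valuations that can reach $Z$ form a zone. It contains $v$, and hence $v'$. So a delay leads from $v'$ to some $e'$ with $e\preceq e'$.

Guards and invariants are zones, and resets preserve $\preceq$. Hence every move from $(l,v)$ is matched by a move from $(l,v')$ that uses the same transition and has $\preceq$-related outcomes.

Let $V_n$ be the optimal probability of reaching goal within $n$ moves. By induction on $n$, it is monotone with respect to $\preceq$ for max, and antitone for min. In both cases $V_n$ is constant on classes. A second induction shows that it equals the $n$-step value of $\mathcal M$. The limit $V$ of the $V_n$ is the optimal reachability probability in the finite process $\mathcal M$.

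For max, $V$ is also the value in $\mathcal T$, by exchanging the suprema over $n$ and over schedulers. For min, the value in $\mathcal T$ is clearly at least $V$. Each state of $\mathcal T$ offers only finitely many distributions over classes, so $V$ satisfies the optimality equation in $\mathcal T$ and the minimum in it is attained. Under a scheduler that always attains it, $V$ is a non-negative martingale that equals $1$ on goal. This scheduler reaches goal with probability at most $V$. ∎

*Proof of Corollary 5.3.* (1) Proposition 5.2 also applies with the target $\{\mathrm{goal},\mathrm{fail}\}$. So if $\mathcal T$ is stopping, then so is the reachable part of $\mathcal M$. For such processes, a threshold holds if and only if it has a Farkas certificate [8].

Among the subsystems with a given set of locations, the greatest value of $\mathbf{Pr}^{\max}$ is attained by the one that only redirects outcomes leaving this set to fail. Applying Proposition 5.2 to this subsystem, for every set of locations, finds a loc-minimal witness in exponential time.

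(2) A certificate system would make the property r.e., contrary to Theorem 3.1(1).

Now take a stopping DPTA $\mathcal T$ with $n$ locations and a threshold $0<\lambda\le1$. Add a new initial location with two transitions. One resets all clocks and enters $\mathcal T$. The other enters a chain of $n+1$ new locations that leads surely to goal. The resulting automaton is stopping and satisfies the threshold.

If $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$, it has a witness with at most $n+1$ locations. Otherwise every witness contains the new initial location and the whole chain. The size of a loc-minimal witness would therefore decide whether $\mathbf{Pr}^{\max}_{\mathcal T}\ge\lambda$, contrary to Theorem 3.1(1). ∎
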